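\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wt}{\overset{2s}{\rightharpoonup}}
\newcommand{\st}{\overset{2s}{\to}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
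\newcommand{\sD}{\mathscr D}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}
\newcommand{\one}{\mathbf 1}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\title{Quenched homogenization of gradient flows without coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scalar gradient flows of Allen-Cahn type whose energy and dissipation have stationary random coefficients. Heida, Neukamm and Varga homogenized such flows in the mean, for uniformly elliptic coefficients and initial data of bounded energy. We prove almost sure homogenization for every convex gradient integrand with a finite first moment. No growth, coercivity or connectedness condition is imposed on this integrand, and the initial energy may be infinite. The mobility need only be integrable, and in connected media the same holds for the depth of the wells. Energies and velocities converge at all positive times. The limit is a two-scale gradient flow on a convex cone, and it is the classical homogenized flow precisely when this cone consists of constants. A periodic example shows that the result is false for systems.

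\medskip\noindent
\textbf{Keywords:} stochastic homogenization, degenerate coefficients, two-scale convergence, gradient systems
\end{abstract}

\tableofcontents

\section{Introduction}
Stochastic homogenization replaces an equation with rapidly varying random coefficients by an effective one. The theory goes back to Kozlov \cite{Koz} and to Papanicolaou and Varadhan \cite{PV} for linear equations, and to Dal Maso and Modica \cite{DM} for convex functionals. Two kinds of statement are in use. Convergence \emph{in the mean} averages over realizations and is described by the two-scale convergence of \cite{BMW}. \emph{Quenched} convergence holds for almost every realization, and its two-scale theory is due to Zhikov and Piatnitski \cite{ZP}. This paper concerns the scalar gradient flow
\begin{equation}\label{pde}
r(\tau_{x/\eps}\omega)\,\partial_tu=\nabla\cdot\partial_\xi V(\tau_{x/\eps}\omega,\nabla u)-\partial_yf(\tau_{x/\eps}\omega,u)\qquad\text{in }(0,T)\times Q,
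\end{equation}
with no-flux boundary conditions, where $V$ is convex and $f$ is, for instance, a double well.

Heida, Neukamm and Varga \cite[Theorem 3.7]{HNV18} homogenized \eqref{pde} in the mean by stochastic unfolding. They assume that $V$ is quadratic and uniformly elliptic, that $r$ and $1/r$ are bounded, that $f$ has $p$-growth and is semiconvex uniformly in $\omega$, and that the initial energies converge. A quenched version is suggested in \cite[Remark 3.9]{HNV18}. Their later result \cite[Theorem 2.3]{HNV21}, again in the mean, allows convex $V$ with two-sided $p$-growth and initial data of bounded energy.

For static problems the growth conditions have been weakened considerably, see \cite{JKO,DG,RR,RZ,APS}. The closest result is that of Ruf and Sch\"affner \cite{RS}. In the scalar case they prove almost sure $\Gamma$-convergence when $V(\cdot,\xi)$ and the conjugate $V^*(\cdot,\zeta)$ are integrable for all $\xi$ and $\zeta$. The second condition provides compactness, and for $V=a|\xi|^2$ it says that $1/a$ is integrable. For linear equations it is known that ellipticity can be replaced by connectedness, see \cite{Zh,ZP} and Faggionato's work on random walks \cite{Fa}. For bounded but degenerate periodic matrices, D'Elia \cite{DE} shows that anomalous limits can occur.

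We remove the lower bound on $V$ altogether. Our results are the following.
\begin{itemize}
\item The energies Mosco converge in a two-scale sense for \emph{every} convex $V\ge0$ with $V(\cdot,\xi)\in L^1$ (Theorem~\ref{T:mosco}). The limit lives on a convex cone $\cK$ of microstructures that can oscillate at no cost.
\item The flows converge almost surely, together with their energies and velocities, without any bound on the initial energy (Theorem~\ref{T:main}). The same proof gives convergence in the mean without ergodicity. It recovers \cite[Theorem 3.7]{HNV18} and proves the quenched statement suggested there.
\item The limit is free of microstructure for all potentials if and only if $\cK=\R$ (Remark~\ref{R:conn}), and a local condition without moments guarantees $\cK=\R$. In particular the Allen-Cahn equation homogenizes under first moments alone (Corollary~\ref{C:AC}), although its energies need not be equicoercive or uniformly semiconvex.
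\item For systems both theorems fail, even for a periodic quadratic integrand with $V\ge|\xi|^2$ (Proposition~\ref{P:sys}).
\end{itemize}

The proof uses no strong compactness. The lower bound is obtained by testing truncated sequences with stationary fluxes, which are supplied by $L^\infty$--$L^1$ duality as in Rockafellar \cite{Ro}. Duality and truncation are classical tools in homogenization \cite{JKO,RS}, and the approximation near the boundary uses a standard convexity device, cf.\ \cite{APS}. For convex energies the passage from Mosco convergence to flows is due to Attouch \cite{At}, and \cite{HNV18} extends it to uniformly semiconvex ones. To do without uniformity we average the concave part of $f$ by a replacement lemma, similar in spirit to the one-block estimate of \cite{GPV}. We then show by Gronwall's lemma that the defect of strong convergence vanishes.

As in \cite{Zh,ZP}, degenerate energies are defined by closure from regular functions. If there is a Lavrentiev gap, this functional differs from the one on $W^{1,1}$ studied in \cite{RS}, and we make no claim about the latter. We do not treat integrands with infinite values, nor the Dirichlet conditions and slow dependence on $x$ of \cite{HNV21}.

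\medskip\noindent
\textbf{Structure of the paper.} Section~\ref{S:2} contains the setting, two-scale convergence and the cell problem. Section~\ref{S:3} treats first convex functionals and then gradient flows. In both sections the proofs are collected at the end. Section~\ref{S:4} gives the counterexample for systems.

\section{Two-scale convergence and the cell problem}\label{S:2}
\subsection{Description of the medium}
\begin{assumption}\label{Ass}
The probability space $(\Omega,\mathcal F,P)$ is countably generated. The family $(\tau_x)_{x\in\R^d}$ is a group of measure preserving bijections of $\Omega$, and $(\omega,x)\mapsto\tau_x\omega$ is measurable. The set $Q\subset\R^d$ is open and bounded, and locally the subgraph of a continuous function. The coefficients satisfy:
\begin{enumerate}[({A}1)]
\item $r\in L^1(\Omega)$ and $r>0$.
\item $V:\Omega\times\R^d\to[0,\infty)$ is convex in $\xi$, and $V(\cdot,\xi)\in L^1(\Omega)$ for every $\xi$.
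\item $f(\omega,y)=f_c(\omega,y)-\frac\Lambda2r(\omega)y^2-\lambda(\omega)h(y)$. Here $f_c\ge0$ is convex in $y\in\R$ with $f_c(\cdot,y)\in L^1(\Omega)$ for every $y$. Moreover $\Lambda\ge0$, $0\le\lambda\in L^1(\Omega)$, and $h\in C^1_c(\R)$ has a Lipschitz derivative.
\end{enumerate}
\end{assumption}
Adding an integrable function of $\omega$ to $V$ or $f_c$ does not change the flow, so nonnegativity is a normalization. The potentials of \cite{HNV18} correspond to $\lambda=0$.

We write $\ex\cdot$ for the expectation and $\av\psi=\ex{\int_Q\psi\,dx}$, and we suppress $\omega$ in $V$ and $f_c$. For $\psi$ on $\Omega\times Q$ we set $\psi^\eps(\omega,x)=\psi(\tau_{x/\eps}\omega,x)$, and likewise $V^\eps(\xi)=V(\tau_{x/\eps}\omega,\xi)$. The parameter $\eps$ runs through an arbitrary null sequence. By convexity, the supremum and the Lipschitz constant of $V(\omega,\cdot)$ on a ball are bounded by a finite combination of values at integer points. Hence they are integrable, and the same holds for $f_c$. Also,
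\begin{equation}\label{trunc}
V(a\xi)\le V(\xi)+V(0),\qquad f_c(ay)\le f_c(y)+f_c(0)\qquad\text{for }0\le a\le1.
\end{equation}

\subsection{Quenched and mean two-scale convergence}
Let $\sC\subset L^1(\Omega)$ be a countable family of everywhere defined functions. It must contain $1$, $r$, $\lambda$, the values of $V$ and $f_c$ at rational points, and the functions selected at the start of Section~\ref{S:pf3}. Otherwise it is arbitrary. Let $\mathscr A$ be a countable algebra of sets that generates $\mathcal F$ and contains the rational superlevel sets of all members of $\sC$. We use two classes of test functions.
\begin{itemize}
\item $\sB$ is the smallest set containing $\sC$ that is closed under rational linear combinations, absolute values and multiplication by $\one_A$, $A\in\mathscr A$. It is countable.
\item $\sD$ is the uniform closure of the span of the functions $\one_A(\omega)\eta(x)$, with $A\in\mathscr A$ and $\eta\in C(\overline Q)$. It is a separable algebra, stable under composition with continuous functions, and it contains the bounded members of $\sC$.
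\end{itemize}
If $P$ is ergodic, then by Birkhoff's theorem (in the form \cite[Lemma 4.1]{RR}) there is a set $\Omega_0$ of full measure on which $b(\tau_{\cdot/\eps}\omega)\rightharpoonup\ex b$ weakly in $L^1_{\rm loc}(\R^d)$ for all $b\in\sB$. Countably many almost sure relations will be needed along realizations, and we shrink $\Omega_0$ accordingly by Fubini's theorem. We treat two settings at once, through a measure $m$ on $\Omega\times Q$.
\begin{description}
\item[Quenched setting.] $P$ is ergodic and $m=\delta_{\omega_0}\otimes dx$ with $\omega_0\in\Omega_0$.
\item[Mean setting.] $P$ need not be ergodic, $m=P\otimes dx$, and $\lambda=0$.
\end{description}
In both settings,
\begin{equation}\label{birk}
\int b^\eps\psi^\eps\,dm\to\av{b\psi}\qquad\text{for all }b\in\sB,\ \psi\in\sD.
\end{equation}
The state spaces are $Y_\eps=L^2(r^\eps m)$ and $Y_0=L^2(r\,P\otimes dx)$, with scalar products $(\cdot,\cdot)_\eps$ and $(\cdot,\cdot)_0$. Note that $\sD$ is dense in $Y_0$.

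\begin{defn}[cf.\ \cite{BMW,ZP}]
Let $v_\eps\in Y_\eps$ have bounded norms and let $v\in Y_0$. We write $v_\eps\wt v$ if $(v_\eps,\psi^\eps)_\eps\to(v,\psi)_0$ for all $\psi\in\sD$. We write $v_\eps\st v$ if in addition $\|v_\eps\|_\eps\to\|v\|_0$.
\end{defn}
Thus $v_\eps\st v$ means that $\|v-\psi\|_0+\limsup\|v_\eps-\psi^\eps\|_\eps$ can be made arbitrarily small by the choice of $\psi\in\sD$. In the mean setting this is strong convergence in $Y_0$ of the unfolded sequence of \cite{HNV18}.

\begin{lemma}[Basic properties]\label{L:basic}
Let $v_\eps\in Y_\eps$ have bounded norms, and let $b\in\sB$.
\begin{enumerate}[(i)]
\item Along a subsequence, $v_\eps\wt v$ and $\|v_\eps\|_\eps^2\to\|v\|_0^2+\gamma$ for some $v\in Y_0$ and $\gamma\ge0$. Then $\|v_\eps-\psi^\eps\|_\eps^2\to\|v-\psi\|_0^2+\gamma$ for all $\psi\in\sD$.
\item $\lim_{M\to\infty}\limsup_{\eps\to0}\int|b^\eps|\one_{\{|v_\eps|\ge M\}}\,dm=0$.
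\item If $|v_\eps|\le M$ and $v_\eps\wt v$, then $|v|\le M$ and $\int b^\eps\psi^\eps v_\eps\,dm\to\av{b\psi v}$ for all $\psi\in\sD$.
\item $\int V^\eps(\psi^\eps)\,dm\to\av{V(\psi)}$ for all $\psi\in\sD^d$, and likewise for $f_c$.
\end{enumerate}
(Proved in Section~\ref{S:pf2}.)
\end{lemma}

\subsection{The cell energy and the soft cone}
Let $\sW$ be the space of bounded measurable $\varphi:\Omega\to\R$ such that every realization $x\mapsto\varphi(\tau_x\omega)$ is $C^1$ and $D\varphi(\omega):=\nabla_x\varphi(\tau_x\omega)|_{x=0}$ is bounded. It contains the mollifications $\int\rho(y)\psi(\tau_y\omega)\,dy$, for $\psi$ bounded and $\rho\in C_c^\infty(\R^d)$. For $F\in L^\infty(\Omega)^d$ and $k\in L^\infty(\Omega)$ put
\[
\cV(F)=\inf_{\varphi\in\sW}\ex{V(F+D\varphi)},\qquad \cL(F,k)=\cV(F)+\ex{f_c(k)}.
\]
Both functionals are convex, and Lipschitz on bounded subsets of $L^\infty$.

\begin{defn}[Soft cone]\label{D:K}
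A function $k\in L^\infty(\Omega)$ belongs to $\cK$ if there are uniformly bounded $\varphi_n\in\sW$ with $\varphi_n\to k$ in $L^1(\Omega)$ and $\sup_n\ex{V(nD\varphi_n)}<\infty$. We call the medium \emph{connected} if $\cK$ consists of the constants. We write $\cG$ for the completed $\sigma$-algebra generated by $\cK$.
\end{defn}
For example, $\cK=L^\infty(\Omega)$ if $V=0$. Since $V$ need not be even, $\cK$ need not be a linear space.

For $\sigma\in L^1(\Omega)^d$ and $s\in L^1(\Omega)$ we write $D^*\sigma=s$ if $\ex{\sigma\cdot D\varphi}=\ex{s\varphi}$ for all $\varphi\in\sW$. Let $\Sigma$ be the set of $\sigma$ for which such an $s$ exists and $V^*(\sigma)\in L^1(\Omega)$. Here $V^*$ is the convex conjugate in $\xi$.

\begin{prop}[Duality]\label{P:dual}
Let $F\in L^\infty(\Omega)^d$ and $k\in L^\infty(\Omega)$.
\begin{enumerate}[(i)]
\item $\cL(F,k)=\sup\ex{\sigma\cdot F+qk-V^*(\sigma)-f_c^*(q)}$, where $\sigma\in\Sigma$ with $D^*\sigma=0$, and $q,f_c^*(q)\in L^1(\Omega)$.
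\item $k\in\cK$ if and only if $\ex{kD^*\sigma}\le0$ for all $\sigma\in\Sigma$. In particular $\cK$ is a weak-$*$ closed convex cone containing the constants.
\item If $\sigma\in\Sigma$, then almost surely $-\nabla\cdot[\sigma(\tau_x\omega)]=D^*\sigma(\tau_x\omega)$ in distributions on $\R^d$.
\end{enumerate}
In (i) and (ii) it suffices to use countably many $\sigma$ and $q$, independent of $F$ and $k$.

\noindent(Proved in Section~\ref{S:pf2}.)
\end{prop}

\begin{prop}[A local criterion]\label{P:conn}
Suppose that for almost every $\omega$ and every ball $B$ there are $c>0$ and $a\in L^1(B)$ with $V(\tau_x\omega,\xi)\ge c|\xi|-a(x)$ on $B\times\R^d$. Then $\cK$ is the space of bounded shift invariant functions. In particular, an ergodic medium with this property is connected.

\noindent(Proved in Section~\ref{S:pf2}.)
\end{prop}
Nothing is required about the dependence of $c$ and $a$ on $\omega$ and $B$.

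\subsection{Proofs}\label{S:pf2}
\begin{proof}[Proof of Lemma~\ref{L:basic}]
(i) By a diagonal argument, $(v_\eps,\psi^\eps)_\eps$ converges for all $\psi\in\sD$ along a subsequence, and we may assume that $\|v_\eps\|_\eps$ converges. By \eqref{birk} the limit is bounded by $\|\psi\|_0\lim\|v_\eps\|_\eps$. Now use the Riesz theorem and expand the square.

(ii) For $n\in\mathbb N$ the integral is at most $\int(|b|-nr)_+^\eps\,dm+nM^{-2}\|v_\eps\|_\eps^2$. Let $\eps\to0$, then $M\to\infty$, then $n\to\infty$.

(iii) The bound follows from $|\av{r\psi v}|\le M\av{r|\psi|}$ for $\psi\in\sD$. The convergence holds by definition if $b=ra$ with $a$ a rational $\mathscr A$-simple function. Such functions are dense in $L^1(\Omega)$, and \eqref{birk} applied to $|b-ra|$ controls the error.

(iv) Let $(\beta_j)$ be a finite continuous partition of unity on the range of $\psi$, subordinate to balls of radius $\delta\le1$ around rational points $\xi_j$. Then $|V(\psi)-\sum_jV(\xi_j)\beta_j(\psi)|\le\delta b$ with $b\in\sB$ independent of $\delta$. Apply \eqref{birk} and let $\delta\to0$.
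\end{proof}

Proposition~\ref{P:dual} rests on the following form of a result of Rockafellar \cite{Ro}.
\begin{lemma}\label{L:fenchel}
Let $G:\Omega\times\R^n\to[0,\infty)$ be convex in its second variable, with $G(\cdot,\xi)\in L^1(\Omega)$ for all $\xi$. For every subspace $X\subset L^\infty(\Omega)^n$ and every $F\in L^\infty(\Omega)^n$,
\[
\inf_{\chi\in X}\ex{G(F+\chi)}=\max\big\{\ex{\sigma\cdot F-G^*(\sigma)}:\ \sigma\in L^1(\Omega)^n,\ \ex{\sigma\cdot\chi}=0\text{ for all }\chi\in X\big\}.
\]
\end{lemma}
\begin{proof}
The inequality ``$\ge$'' is Fenchel's. The left side is a convex, locally bounded and $X$-invariant function of $F$. Let $\alpha$ be its value and $\ell\in(L^\infty(\Omega)^n)^*$ a subgradient at $F$. Then $\ell$ vanishes on $X$, and
\[
\ell(H)-\ex{G(H)}\le\ell(F)-\alpha\qquad\text{for all }H\in L^\infty(\Omega)^n.
\]
Take $H=t\xi\one_{A_j}$ with $P(A_j)\to0$. Since $\ex{G(H)}\to\ex{G(0)}$, the quantity $t\limsup_j\ell(\xi\one_{A_j})$ is bounded above uniformly in $t>0$ and $\xi$. Hence $\ell(\xi\one_{A_j})\to0$, and by the Radon--Nikodym theorem $\ell$ is given by some $\sigma\in L^1(\Omega)^n$. Now let $H(\omega)$ maximize $\sigma\cdot\xi-G(\xi)$ over the first $j$ rational points. Monotone convergence gives $\ex{G^*(\sigma)}\le\ex{\sigma\cdot F}-\alpha$.
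\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dual}]
(i) Apply Lemma~\ref{L:fenchel} to $V$ with $X=D\sW$, and to $f_c$ with $X=\{0\}$.

(ii) If $k\in\cK$ and $\sigma\in\Sigma$, then $n\ex{\varphi_nD^*\sigma}\le\ex{V(nD\varphi_n)+V^*(\sigma)}$ is bounded. Hence $\ex{kD^*\sigma}\le0$ by dominated convergence.

Conversely, assume these inequalities. Apply Lemma~\ref{L:fenchel} with
\[
G(\xi,y)=V(n\xi)+n|y-k|,\qquad X=\{(D\varphi,\varphi):\varphi\in\sW\},\qquad F=0.
\]
The annihilator of $X$ consists of the pairs $n(\sigma,-D^*\sigma)$. The dual value of such a pair is either $-\infty$, or $\sigma\in\Sigma$ and it equals $\ex{nkD^*\sigma-V^*(\sigma)}\le\ex{V(0)}$. So there are $\varphi_n\in\sW$ with
\[
\ex{V(nD\varphi_n)}+n\ex{|\varphi_n-k|}\le\ex{V(0)}+1.
\]
Compose $\varphi_n$ with a bounded $\beta\in C^1(\R)$ such that $0\le\beta'\le1$ and $\beta(y)=y$ for $|y|\le\|k\|_\infty$. By \eqref{trunc}, $k\in\cK$.

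(iii) Test with $\varphi(\omega)=\int\rho(-y)\psi(\tau_y\omega)\,dy$. Stationarity gives
\[
\Big\langle\psi\int\big[\sigma(\tau_x\omega)\cdot\nabla\rho(x)-D^*\sigma(\tau_x\omega)\rho(x)\big]\,dx\Big\rangle=0
\]
for all bounded $\psi$. Let $\rho$ run through a countable dense set of test functions.

The last assertion follows from the separability of $L^1(\Omega)$, applied to the sets of pairs $(\sigma,V^*(\sigma))$ and $(q,f_c^*(q))$ in (i) and to the set of functions $D^*\sigma$ in (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:conn}]
A bounded invariant function agrees almost surely with its mollification $\varphi$, and $D\varphi=0$ almost surely. So it lies in $\cK$.

Conversely, let $k\in\cK$. Along a subsequence, $\varphi_n(\tau_\cdot\omega)\to k(\tau_\cdot\omega)$ in $L^1_{\rm loc}$ almost surely. By Fatou's lemma, almost surely $\liminf_n\int_BV(\tau_x\omega,nD\varphi_n(\tau_x\omega))\,dx<\infty$ for all balls $B$. The hypothesis gives $\liminf_n\int_B|D\varphi_n(\tau_x\omega)|\,dx=0$. Hence almost every realization of $k$ is constant almost everywhere, and $k$ is invariant.
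\end{proof}

\section{Homogenization}\label{S:3}
\subsection{Convex integral functionals}
Call $v$ \emph{admissible} if it is bounded, measurable on $\Omega\times Q$, and locally Lipschitz in $x$. For such $v$ let
\[
\Phi_\eps^\circ(v)=\int V^\eps(\nabla v)+f_c^\eps(v)\,dm .
\]
Let $\sS$ be the convex cone of finite sums $z=\sum_i\theta_i(x)k_i(\omega)$ with $0\le\theta_i\in C^1(\R^d)$ and $k_i\in\cK$. With $\nabla$ acting on $x$, let
\[
\Phi_0^\circ(z)=\int_Q\cL\big(\nabla z(\cdot,x),z(\cdot,x)\big)\,dx\qquad(z\in\sS).
\]
Extend both functionals by $+\infty$. We denote by $\Phi_\eps$ and $\Phi_0$ their lower semicontinuous envelopes in $Y_\eps$ and $Y_0$. These are convex and nonnegative, and the closures of their domains are $Y_\eps$ and $\overline\sS\subset Y_0$.

If $V^\eps$ has two-sided $p$-growth with $p>1$ and with constants that may depend on $\eps$, then $\Phi_\eps$ is the usual integral on the Sobolev space. This follows by truncation and the Meyers--Serrin theorem. In a connected medium $\overline\sS=L^2(Q)$, and $\Phi_0$ is the envelope of
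\[
\int_QV_{\rm hom}(\nabla z)+\ex{f_c(z)}\,dx,\qquad V_{\rm hom}(\xi)=\inf_{\varphi\in\sW}\ex{V(\xi+D\varphi)}.
\]

\begin{thm}[Two-scale Mosco convergence]\label{T:mosco}
Under Assumption~\ref{Ass}, the following holds in the quenched and in the mean setting.
\begin{enumerate}[(i)]
\item If $v_\eps\wt v$, then $\liminf_{\eps\to0}\Phi_\eps(v_\eps)\ge\Phi_0(v)$.
\item For every $v\in Y_0$ there are $v_\eps\st v$ with $\Phi_\eps(v_\eps)\to\Phi_0(v)$.
\end{enumerate}
(Proved in Section~\ref{S:pf3}.)
\end{thm}

\subsection{Allen-Cahn type gradient flows}
The dissipation potentials are $\frac12\|\cdot\|_\eps^2$ and $\frac12\|\cdot\|_0^2$, and the energies are
\[
\cE_\eps(v)=\Phi_\eps(v)-\tfrac\Lambda2\|v\|_\eps^2-\int\lambda^\eps h(v)\,dm,\qquad
\cE_0(v)=\Phi_0(v)-\tfrac\Lambda2\|v\|_0^2-\av{\lambda h(v)}.
\]
The last two terms are continuous, so $\cE_\eps$ is the envelope of $\int V^\eps(\nabla v)+f^\eps(v)\,dm$. The following condition makes both flows well posed.
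\begin{enumerate}[({A}1)]\setcounter{enumi}{3}
\item Almost every realization of $\lambda/r$ is locally bounded, and the quotient of conditional expectations $\kappa:=\ex{\lambda\,|\,\cG}/\ex{r\,|\,\cG}$ is bounded.
\end{enumerate}
It is void if $\lambda=0$. Its second half is void in a connected medium, where $\kappa=\ex\lambda/\ex r$.

For $v\in\overline\sS$, almost every slice $v(\cdot,x)$ is $\cG$-measurable, so $\av{\lambda h(v)}=\av{r\kappa h(v)}$. The two gradient flows therefore read
\begin{align}
\dot u_\eps+\partial\Phi_\eps(u_\eps)&\ni\Lambda u_\eps+\frac{\lambda^\eps}{r^\eps}h'(u_\eps)&&\text{in }Y_\eps,& u_\eps(0)&=u_\eps^0,\label{flow}\\
\dot u+\partial\Phi_0(u)&\ni\cN(u):=\Lambda u+\kappa h'(u)&&\text{in }Y_0,& u(0)&=u^0.\label{flow0}
\end{align}
Both right sides are Lipschitz maps, though in \eqref{flow} the constant may blow up as $\eps\to0$. We use the classical theory \cite[Theorem 3.6, Proposition 3.12, Lemma 3.3]{Br}. For $u_\eps^0\in Y_\eps$ and $u^0\in\overline\sS$, each problem has a unique solution that is continuous on $[0,T]$ and of class $H^1$ on $[s,T]$ for all $s>0$. It satisfies
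\begin{equation}\label{energy}
\cE_\eps(u_\eps(t))+\int_s^t\|\dot u_\eps\|_\eps^2=\cE_\eps(u_\eps(s))\qquad(0<s\le t\le T),
\end{equation}
and likewise for $u$. One may take $s=0$ if the initial energy is finite.

\begin{thm}[Evolutionary $\Gamma$-convergence]\label{T:main}
Let Assumption~\ref{Ass} and (A4) hold, in the quenched or in the mean setting. Let $u_\eps^0\st u^0\in\overline\sS$. Then the solutions of \eqref{flow} and \eqref{flow0} satisfy:
\begin{enumerate}[(i)]
\item $u_\eps(t_\eps)\st u(t)$ whenever $t_\eps\to t$ in $[0,T]$.
\item $\cE_\eps(u_\eps(t))\to\cE_0(u(t))$ for every $t\in(0,T]$.
\item For $s\in(0,T)$ the velocities converge strongly on $(s,T)$. That is, for every step function $\psi:(s,T)\to\sD$,
\[
\int_s^T\|\dot u_\eps-\psi^\eps\|_\eps^2\,dt\to\int_s^T\|\dot u-\psi\|_0^2\,dt.
\]
If $\cE_\eps(u_\eps^0)\to\cE_0(u^0)<\infty$, this holds also for $s=0$.
\end{enumerate}
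The set $\Omega_0$ does not depend on $T$, on the initial data or on the sequence $\eps\to0$.

\noindent(Proved in Section~\ref{S:pf3}.)
\end{thm}

Under the hypotheses of \cite[Theorem 3.7]{HNV18}, Proposition~\ref{P:conn} identifies $\cK$ with the bounded invariant functions, and \eqref{flow0} is the effective flow found there. The regularity of $\partial Q$ is then not needed, see Remark~\ref{R:rough}.

\begin{cor}[Allen-Cahn equation under first moments]\label{C:AC}
Let $P$ be ergodic. Let $r>0$, $\lambda\ge0$ and the symmetric positive definite matrix $A$ be integrable. Suppose that along almost every realization $|A^{-1}|$ is locally integrable and $\lambda/r$ is locally bounded. Then almost surely, for every initial datum $u^0\in L^\infty(Q)$, the solution of
\[
r^\eps\partial_tu_\eps=\nabla\cdot A^\eps\nabla u_\eps+\lambda^\eps(u_\eps-u_\eps^3)
\]
converges in measure on $Q$, uniformly in $t\in[0,T]$, to the solution of
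\[
\ex r\partial_tu=\nabla\cdot A_{\rm hom}\nabla u+\ex\lambda(u-u^3),\qquad A_{\rm hom}\xi\cdot\xi=\inf_{\varphi\in\sW}\ex{A(\xi+D\varphi)\cdot(\xi+D\varphi)}.
\]
The equations are understood as in \eqref{flow} and \eqref{flow0}, and (i)--(iii) of Theorem~\ref{T:main} hold.

\noindent(Proved in Section~\ref{S:pf3}.)
\end{cor}
The local conditions hold for every random checkerboard with finite positive values. The matrix $A_{\rm hom}$ may be singular.

\begin{remark}[Connectedness is necessary for a single-scale limit]\label{R:conn}
Suppose $k\in\cK$ is not constant. After adding a constant, $\ex{rk}=0$. Take $f=\frac r2(y-k)^2$ and $u^0=0$. Then $\Phi_0=\Psi+\frac12\|\cdot-k\|_0^2$, where $\Psi$ is the envelope of the gradient part. Since $\sS+k\subset\sS$, we have $\Psi(u+k)\le\Psi(u)$. Hence \eqref{flow0} gives $(\dot u+u-k,k)_0\ge0$. If $u$ were independent of $\omega$, this would read $-\|k\|_0^2\ge0$, which is false.
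\end{remark}

\begin{remark}[The support of $h$]
The compact support of $h$ cannot simply be dropped, because of the well-known intermittency of the parabolic Anderson model. Let $r=1$, $V=\frac12|\xi|^2$, $f=-\frac12\lambda y^2$ and $u^0=1$. Let $\lambda$ be an i.i.d.\ checkerboard with $P(\lambda>t)=t^{-\alpha}$ for $t\ge1$, where $1<\alpha<d/2$. By the Borel--Cantelli lemma, for $\eps=1/n$ small, $Q$ contains a cell on which $\lambda^\eps\ge(d\pi^2+1)\eps^{-2}$. Comparison with the first Dirichlet eigenfunction of that cell gives $\|u_\eps(t)\|_{L^2}\ge c\,\eps^{d/2}e^{t/\eps^2}\to\infty$.
\end{remark}

\subsection{Proofs}\label{S:pf3}
We first make the selections that determine $\sC$. Since $Y_0\times\R$ is separable, there is a countable set $\sS_0\subset\sS$, containing the constant $1$, over which the graph of $\Phi_0^\circ$ is dense in its graph over $\sS$. In particular,
\begin{equation}\label{dense}
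\text{every }v\in\dom\Phi_0\text{ is a limit of }z_n\in\sS_0\text{ with }\Phi_0^\circ(z_n)\to\Phi_0(v).
\end{equation}
Fix $z=\sum_i\theta_ik_i\in\sS_0$. Passing to subsequences in Definition~\ref{D:K}, we find uniformly bounded $k_{i,l}\in\sW$ and numbers $t_{i,l}\to\infty$ (as $l\to\infty$) such that
\begin{equation}\label{series}
b_i:=\sum_l\Big(|k_{i,l}-k_i|+t_{i,l}^{-1}V(t_{i,l}Dk_{i,l})\Big)\in L^1(\Omega).
\end{equation}
The map $x\mapsto\nabla z(\cdot,x)\in L^\infty(\Omega)^d$ is continuous. So a near-minimizer for $\cV(\nabla z(\cdot,x))$ remains one in a neighbourhood of $x$. By a smooth partition of unity $(\eta_j)$ on $\overline Q$ and convexity, for each rational $\delta>0$ there is a finite sum $\varphi=\sum_j\eta_j\varphi_j$ with $\varphi_j\in\sW$ and
\begin{equation}\label{corr}
\av{V(\nabla z+D\varphi)+f_c(z)}\le\Phi_0^\circ(z)+\delta.
\end{equation}
We put all these functions $k_i$, $b_i$, $\varphi_j$, $D\varphi_j$ into $\sC$. We add $\sigma$, $D^*\sigma$, $V^*(\sigma)$, $q$ and $f_c^*(q)$ for the countable families of Proposition~\ref{P:dual}. Under (A4) we also add $\kappa$ and $\kappa r$. Then $\sS_0\subset\sD$.

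\begin{lemma}[Recovery sequences]\label{L:rec}
For every $z\in\sS_0$ there are $z_\eps\in Y_\eps$ with $\|z_\eps-z^\eps\|_{L^\infty(m)}\to0$ and $\limsup_{\eps\to0}\Phi_\eps(z_\eps)\le\Phi_0^\circ(z)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be as in \eqref{corr} and put $z_\eps=z^\eps+\eps\varphi^\eps$. We claim that the oscillation of the $k_i$ costs nothing, that is,
\begin{equation}\label{free}
\Phi_\eps(z_\eps)\le\int V^\eps\big((\nabla z+D\varphi+\eps\nabla\varphi)^\eps\big)+f_c^\eps(z_\eps)\,dm.
\end{equation}
Fix $\eps$. The functions $w_l=\sum_i\theta_ik_{i,l}^\eps+\eps\varphi^\eps$ are admissible. Since $b_i^\eps\in L^1(m)$, they converge boundedly and $m$-a.e.\ to $z_\eps$, hence in $Y_\eps$. Write
\[
\nabla w_l=G_l+\sum_i\alpha_{i,l}\,t_{i,l}(Dk_{i,l})^\eps,\qquad
G_l=\sum_ik_{i,l}^\eps\nabla\theta_i+(D\varphi+\eps\nabla\varphi)^\eps,\qquad \alpha_{i,l}=\frac{\theta_i}{\eps t_{i,l}}\ge0 .
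\]
The sum $\alpha_l=\sum_i\alpha_{i,l}$ tends to zero uniformly. For large $l$, convexity gives
\[
V^\eps(\nabla w_l)\le(1-\alpha_l)V^\eps\Big(\frac{G_l}{1-\alpha_l}\Big)+\sum_i\frac{\theta_i}{\eps}\,t_{i,l}^{-1}V^\eps\big(t_{i,l}(Dk_{i,l})^\eps\big).
\]
The last sum tends to zero in $L^1(m)$ by \eqref{series}, and $G_l$ converges boundedly. Dominated convergence yields \eqref{free}.

By Lemma~\ref{L:basic}~(iv) and the local Lipschitz bounds, the right side of \eqref{free} converges to the left side of \eqref{corr}. A diagonal choice $\delta=\delta(\eps)$ finishes the proof.
\end{proof}

\begin{lemma}[Lower bound for bounded sequences]\label{L:low}
Let $v_\eps\wt v$, where the $v_\eps$ are admissible and uniformly bounded, and $\sup_\eps\Phi_\eps^\circ(v_\eps)<\infty$. Then $v(\cdot,x)\in\cK$ for almost every $x$, and $\Phi_0(v)\le\liminf_{\eps\to0}\Phi_\eps^\circ(v_\eps)$.
\end{lemma}
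\begin{proof}
Let $\mu_\eps$ be the $x$-marginal of $(V^\eps(\nabla v_\eps)+f_c^\eps(v_\eps))\,m$. Along a subsequence, $\mu_\eps$ converges weakly-$*$ to a measure $\mu$ on $\overline Q$ with $\mu(\overline Q)=\liminf\Phi_\eps^\circ(v_\eps)$.

\step{Step 1. The constraint.} Let $\sigma$ and $q$ be among the selected functions, and let $0\le\theta\in C_c^1(Q)$. Use Fenchel's inequality pointwise. Then test Proposition~\ref{P:dual}~(iii) with the compactly supported Lipschitz function $\theta v_\eps$. This gives
\begin{equation}\label{test}
\int\theta\,d\mu_\eps\ge\frac1\eps\int\theta v_\eps(D^*\sigma)^\eps\,dm+\int-v_\eps\sigma^\eps\cdot\nabla\theta+\theta\big(q^\eps v_\eps-V^*(\sigma)^\eps-f_c^*(q)^\eps\big)\,dm.
\end{equation}
Multiply by $\eps$ and use Lemma~\ref{L:basic}~(iii) to obtain $\av{\theta vD^*\sigma}\le0$. By Proposition~\ref{P:dual}~(ii), $v(\cdot,x)\in\cK$ for almost every $x$.

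\step{Step 2. An interior estimate.} Let $\rho_\delta\ge0$ be a standard mollifier supported in the ball of radius $\delta$. Extend $v$ by zero, and let $v_\delta=\rho_\delta*v$ be its mollification in $x$. Let $x\in Q$ with $\dist(x,\partial Q)>\delta$. In \eqref{test} take $D^*\sigma=0$ and $\theta=\rho_\delta(x-\cdot)$. In the limit,
\[
(\rho_\delta*\mu)(x)\ge\big\langle\sigma\cdot\nabla v_\delta(\cdot,x)+qv_\delta(\cdot,x)-V^*(\sigma)-f_c^*(q)\big\rangle .
\]
By Proposition~\ref{P:dual}~(i),
\begin{equation}\label{interior}
\cL\big(\nabla v_\delta(\cdot,x),v_\delta(\cdot,x)\big)\le(\rho_\delta*\mu)(x).
\end{equation}

\step{Step 3. Approximation up to the boundary.} By the assumption on $Q$ there are finitely many $0\le\zeta_j\in C_c^\infty(\R^d)$ and vectors $\nu_j$ with the following properties: $\sum_j\zeta_j=1$ near $\overline Q$, and the compact sets $(\overline Q\cap\operatorname{supp}\zeta_j)+t\nu_j$ lie in $Q$ for small $t>0$. Choose $\delta=\delta(t)\le t$ smaller than their distances to $\partial Q$, and set
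\[
w_t(\cdot,x)=\sum_j\zeta_j(x)\,v_\delta(\cdot,x+t\nu_j),\qquad R_t(\cdot,x)=\sum_jv_\delta(\cdot,x+t\nu_j)\,\nabla\zeta_j(x).
\]
As $t\to0$, we have $w_t\to v$ and $R_t\to v\sum_j\nabla\zeta_j=0$, boundedly and in measure on $\Omega\times Q$.

Partition $Q$ into small measurable sets $C_l$ and pick $y_l\in C_l$. The Riemann sums
\[
\sum_{j,l}\zeta_j(x)\rho_\delta(x+t\nu_j-y_l)\int_{C_l}v(\cdot,y)\,dy
\]
belong to $\sS$, by Step 1 and Proposition~\ref{P:dual}~(ii). They approximate $w_t$ uniformly, together with the gradient. Hence $\Phi_0(aw_t)\le\int_Q\cL(a\nabla w_t,aw_t)\,dx$ for $0<a<1$.

The pair $(a\nabla w_t,aw_t)$ is a convex combination of the pairs $(\nabla v_\delta,v_\delta)(\cdot,x+t\nu_j)$, with weights $a\zeta_j$, and of $(\frac a{1-a}R_t,0)$, with weight $1-a$. So \eqref{interior} gives
\[
\Phi_0(aw_t)\le\sum_j\int_Q\zeta_j(x)(\rho_\delta*\mu)(x+t\nu_j)\,dx+(1-a)\av{V(\tfrac a{1-a}R_t)+f_c(0)}.
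\]
The first term is at most $(1+Ct)\mu(\overline Q)$, since the $\zeta_j$ are Lipschitz. The second tends to $(1-a)\av{V(0)+f_c(0)}$ by dominated convergence. Let $t\to0$ and then $a\to1$, and use the lower semicontinuity of $\Phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mosco}]
(i) By the definition of the envelope, we may assume that the $v_\eps$ are admissible and that $\Phi_\eps^\circ(v_\eps)\to\ell<\infty$. We must show $\Phi_0(v)\le\ell$. For $M\in\mathbb N$ let $v_{\eps,M}$ be the truncation of $v_\eps$ at $\pm M$. By \eqref{trunc},
\[
\Phi_\eps^\circ(v_{\eps,M})\le\Phi_\eps^\circ(v_\eps)+\int\big(V(0)+f_c(0)\big)^\eps\one_{\{|v_\eps|\ge M\}}\,dm .
\]
Along a subsequence, $v_{\eps,M}\wt v_M$ for every $M$. Lemma~\ref{L:low} and Lemma~\ref{L:basic}~(ii) give $\limsup_M\Phi_0(v_M)\le\ell$.

The $v_M$ are bounded in $Y_0$, and $|(v-v_M,\psi)_0|\le M^{-1}\|\psi\|_\infty\sup_\eps\|v_\eps\|_\eps^2$ for $\psi\in\sD$. So $v_M\rightharpoonup v$ in $Y_0$. As $\Phi_0$ is convex and lower semicontinuous, $\Phi_0(v)\le\ell$.

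(ii) If $\Phi_0(v)<\infty$, combine \eqref{dense}, Lemma~\ref{L:rec}, a diagonal argument and (i). Otherwise any sequence $v_\eps\st v$ will do, and one exists because $\sD$ is dense.
\end{proof}

The next lemma replaces $\lambda$ by $\kappa r$ along sequences of bounded energy. Put $g=\lambda-\kappa r\in\sB$, so that $\ex{g\,|\,\cG}=0$.

\begin{lemma}[Replacement]\label{L:repl}
Let $\sup_\eps\Phi_\eps(v_\eps)<\infty$. Let $\beta:\R\to\R$ be Lipschitz with compact support, and let $z\in\sS_0$. Then $\int g^\eps\beta(v_\eps)z^\eps\,dm\to0$.
\end{lemma}
\begin{proof}
For fixed $\eps$ the integral is a continuous function of $v_\eps\in Y_\eps$. So we may assume that the $v_\eps$ are admissible with $\Phi_\eps^\circ(v_\eps)$ bounded. The function $\beta$ is a linear combination of two bounded Lipschitz functions $\beta_\pm$ with $0\le\beta_\pm'\le1$. By \eqref{trunc}, $\Phi_\eps^\circ(\beta_\pm(v_\eps))$ is bounded. By Lemma~\ref{L:low}, the slices of any weak two-scale cluster point $w$ of $\beta_\pm(v_\eps)$ lie in $\cK$. Thus $w(\cdot,x)z(\cdot,x)$ is $\cG$-measurable for almost every $x$, and $\av{gwz}=0$. Lemma~\ref{L:basic}~(iii) concludes the proof.
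\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
It suffices to show that every subsequence has a further one with the stated properties. Let $\cN_\eps(v)=\Lambda v+\kappa^\eps h'(v)$. The maps $\cN_\eps$ and $\cN$ have a common Lipschitz constant $L$. For $\psi\in\sD$ we have $\cN(\psi)\in\sD$ and $\cN_\eps(\psi^\eps)=\cN(\psi)^\eps$. By \eqref{flow}, for almost every $t$ and all $w\in Y_\eps$,
\begin{equation}\label{evi}
\frac12\frac d{dt}\|u_\eps-w\|_\eps^2+\Phi_\eps(u_\eps)\le\Phi_\eps(w)+(\cN_\eps(u_\eps),u_\eps-w)_\eps+\int g^\eps h'(u_\eps)(u_\eps-w)\,dm .
\end{equation}
If $|w|\le M$, the last term is bounded by a constant depending only on $M$, because $h$ has compact support.

\step{Step 1. A priori estimates and weak limits.} Taking $w=0$, Gronwall's lemma gives
\[
\sup_{t\le T}\|u_\eps(t)\|_\eps^2+\int_0^T\Phi_\eps(u_\eps)\,dt\le C.
\]
Hence $|\cE_\eps(u_\eps)-\Phi_\eps(u_\eps)|\le C$. Since the energy is nonincreasing, \eqref{energy} yields
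\begin{equation}\label{smooth}
\Phi_\eps(u_\eps(t))+\int_t^T\|\dot u_\eps\|_\eps^2\le C/t\qquad(0<t\le T).
\end{equation}
By Lemma~\ref{L:basic}~(i) and the Arzel\`a--Ascoli theorem, along a subsequence and for all $t\in[0,T]$,
\[
u_\eps(t)\wt v(t),\qquad\|u_\eps(t)\|_\eps^2\to\|v(t)\|_0^2+\gamma(t),\qquad\gamma(t)\ge0.
\]
Here $v(0)=u^0$ and $\gamma(0)=0$. We may assume that the functions $t\mapsto\|\dot u_\eps(t)\|_\eps$ converge weakly in $L^2_{\rm loc}((0,T])$ to some $p$. Then $\|v(t)-v(s)\|_0\le\int_s^tp$ and $|\gamma(t)-\gamma(s)|\le C\int_s^tp$ for $0<s<t$. So $v$ and $\gamma$ are of class $H^1$ away from $t=0$. By Theorem~\ref{T:mosco}~(i) and \eqref{smooth}, $v(t)\in\dom\Phi_0$ for $t>0$.

\step{Step 2. The limit inequality.} Let $z\in\sS_0$, and take $w=z_\eps$ from Lemma~\ref{L:rec} in \eqref{evi}. For each $t>0$ the last term tends to zero. This follows from \eqref{smooth} and Lemma~\ref{L:repl}, applied to $\beta(y)=yh'(y)$ and to $\beta=h'$. For $\psi\in\sD$,
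\[
(\cN_\eps(u_\eps),u_\eps-z_\eps)_\eps\le(\cN(\psi)^\eps,u_\eps-z_\eps)_\eps+L\|u_\eps-\psi^\eps\|_\eps\|u_\eps-z_\eps\|_\eps .
\]
Let $\eps\to0$ and then $\psi\to v(t)$. The upper limit of the left side is at most
\[
(\cN(v),v-z)_0+L\sqrt\gamma\,\big(\gamma+\|v-z\|_0^2\big)^{1/2}.
\]
The right side of \eqref{evi} is bounded uniformly in $t$ and $\eps$. We integrate and use Fatou's lemma to get, for $0\le s<t\le T$,
\begin{multline}\label{limit}
\frac12\Big[\|v-z\|_0^2+\gamma\Big]_s^t+\limsup_{\eps\to0}\int_s^t\Phi_\eps(u_\eps)\\
\le\int_s^t\Big(\Phi_0(z)+(\cN(v),v-z)_0+L\gamma+L\sqrt\gamma\,\|v-z\|_0\Big).
\end{multline}
This is obtained first for $z\in\sS_0$, with $\Phi_0^\circ(z)$ on the right. By \eqref{dense} it extends to all $z\in\dom\Phi_0$. By Theorem~\ref{T:mosco}~(i) and Fatou's lemma, the upper limit in \eqref{limit} is at least $\int_s^t\Phi_0(v)$.

\step{Step 3. The defect vanishes.} With $s=0$, \eqref{limit} gives
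\[
\limsup_{t\to0}\big(\|v(t)-z\|_0^2+\gamma(t)\big)\le\|u^0-z\|_0^2.
\]
Since $u^0\in\overline\sS$, we may let $z\to u^0$. Thus $v$ and $\gamma$ are continuous at $0$.

Let $t>0$ be a point where $v$ and $\gamma$ are differentiable. Divide \eqref{limit} by $t-s$ and let $s\uparrow t$. By the lower semicontinuity of $\Phi_0$, for all $z\in\dom\Phi_0$,
\begin{equation}\label{pointwise}
(\dot v-\cN(v),v-z)_0+\tfrac12\dot\gamma+\Phi_0(v)\le\Phi_0(z)+L\gamma+L\sqrt\gamma\,\|v-z\|_0\qquad\text{at time }t.
\end{equation}
The choice $z=v(t)$ gives $\dot\gamma\le2L\gamma$. Hence $\gamma\equiv0$. Now \eqref{pointwise} says that $v$ solves \eqref{flow0}, so $v=u$ and $u_\eps(t)\st u(t)$ for every $t$.

For $t>0$, assertion (i) follows from the equicontinuity given by \eqref{smooth}. For $t=0$ and $z\in\sS_0$, \eqref{evi} gives $\|u_\eps(t_\eps)-z_\eps\|_\eps^2\le\|u_\eps^0-z_\eps\|_\eps^2+C_zt_\eps$. We let $\eps\to0$ and then $z\to u^0$.

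\step{Step 4. Energies and velocities.} For $t>0$, Lemma~\ref{L:repl} with $\beta=h$ allows us to replace $\lambda$ by $\kappa r$ in $\cE_\eps(u_\eps(t))$. The functionals $w\mapsto\int(\kappa r)^\eps h(w)\,dm$ are uniformly Lipschitz on $Y_\eps$. Comparing $u_\eps(t)$ with $\psi^\eps$, $\psi\in\sD$, we conclude that
\[
(\cE_\eps-\Phi_\eps)(u_\eps(t))\to(\cE_0-\Phi_0)(u(t)),
\]
boundedly in $t$. The limit is continuous in $t$. Theorem~\ref{T:mosco}~(i) now gives $\liminf\cE_\eps(u_\eps(t))\ge\cE_0(u(t))$.

For the converse take $z=u(t)$ in \eqref{limit}. As $s\uparrow t$ we have $\|u(s)-u(t)\|_0^2\le(t-s)\int_s^t\|\dot u\|_0^2=o(t-s)$. Since the energy is nonincreasing,
\[
(t-s)\limsup_{\eps\to0}\cE_\eps(u_\eps(t))\le\limsup_{\eps\to0}\int_s^t\cE_\eps(u_\eps)\le(t-s)\,\cE_0(u(t))+o(t-s).
\]
This proves (ii). By \eqref{energy}, $\int_s^T\|\dot u_\eps\|_\eps^2\to\int_s^T\|\dot u\|_0^2$ for $s>0$, and also for $s=0$ if the initial energies converge to $\cE_0(u^0)<\infty$. On an interval $(a,b)$ where $\psi$ is constant, $\int_a^b(\dot u_\eps,\psi^\eps)_\eps=(u_\eps(b)-u_\eps(a),\psi^\eps)_\eps$ converges by (i). Expanding the square gives (iii).
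\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:AC}]
Take $V=\frac12A\xi\cdot\xi$, $f_c=\frac\lambda4(y^2-1)_+^2$, $h=-\frac14(1-y^2)_+^2$ and $\Lambda=0$. Then $f=\frac\lambda4(y^2-1)^2$. Since $V\ge|\xi|-\frac12|A^{-1}|$, the medium is connected by Proposition~\ref{P:conn}, and (A4) holds. The weak $L^1$ convergence defining $\Omega_0$ shows that $u^0\st u^0$. So Theorem~\ref{T:main} applies. Finally, for $\eta\in C(\overline Q)$, $M\in\mathbb N$ and $t_\eps\to t$,
\[
\int_Q\min\{1,|u_\eps(t_\eps)-\eta|\}\,dx\le\int_Q(1-Mr^\eps)_+\,dx+M\int_Qr^\eps|u_\eps(t_\eps)-\eta|\,dx .
\]
Let $\eps\to0$, then $\eta\to u(t)$ in $L^2(Q)$, then $M\to\infty$.
\end{proof}

\begin{remark}[Rough domains]\label{R:rough}
Suppose that $\lambda=0$ and $c|\xi|^p-C\le V\le C(1+|\xi|^p)$ with $p>1$, as in \cite{HNV18}. Then $Q$ may be any bounded open set, if one defines $\Phi_0(v)=\int_Q\cL(\nabla v,v)\,dx$ for shift invariant $v$ with $\nabla v\in L^p$. Step 3 of Lemma~\ref{L:low} is replaced by integrating \eqref{interior} and letting $\delta\to0$. For the upper bound, truncation and the Meyers--Serrin theorem reduce us to $z=\sum_i\theta_ik_i$ with $k_i$ invariant and $\theta_i\in C^1(Q)\cap W^{1,p}(Q)\cap L^\infty(Q)$. One then takes the $\eta_j$ with compact support in $Q$. The remaining boundary layer costs at most $C$ times the integral of $1+|\nabla z|^p$ over it, which is arbitrarily small. For $\lambda=0$ the proof of Theorem~\ref{T:main} needs only these two bounds.
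\end{remark}

\section{Failure for systems}\label{S:4}
We used that $u$ is scalar in order to truncate. For systems, positive results assume additional structure or coercivity of order $p>d-1$, see \cite{RS}. We show that our theorems fail for systems, even in a connected periodic medium. Let $\Omega=\mathbb T^d$ with its translations, and let $Q=(0,1)^d$.

\begin{prop}\label{P:sys}
Let $d\ge4$ and $u(x)=(0,x_1)$. There is a periodic quadratic form $V(y,\xi)\ge|\xi|^2$ on $\R^{2\times d}$, with integrable coefficients, which has the following property. For every $\omega$ there are Lipschitz maps $u_\eps\to u$ in $L^2(Q)^2$ with
\[
\limsup_{\eps\to0}\int_QV(\omega+\tfrac x\eps,\nabla u_\eps)\,dx<V_{\rm hom}(\nabla u):=\inf_{\varphi\in C^1(\mathbb T^d)^2}\ex{V(\nabla u+\nabla\varphi)}.
\]
\end{prop}
Thus the analogue of Theorem~\ref{T:mosco}~(i) fails for $r=1$ and $f=0$. For closed quadratic forms, Mosco convergence is equivalent to strong convergence of the semigroups \cite{Mo}. So the analogue of Theorem~\ref{T:main} fails too.

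In the example, a flux passes through the vertex of a cone, as in Zhikov's examples of the Lavrentiev phenomenon (cf.\ \cite{JKO}). It is coupled to infinitely many fibres. Any one fibre can release the constraint imposed by the flux, but only through a displacement that is not periodic.

\begin{proof}
\textit{Step 1. The integrand.} We define functions on $[-\frac12,\frac12]^d$ and extend them periodically. Let $\varrho=|y_1|/4$. For $n\ge2$ let $t_n=4^{-n}$ and $I_n=(t_n,2t_n)$. Put
\[
S=\{|y_j|<\varrho\text{ for }j\ge2\},\qquad P_n=\{y_1\in I_n,\ |y_j|<\varrho\text{ for }j\ge3\}.
\]
Let $\sigma$ be the matrix with rows
\[
\sigma_1=\sum_{n\ge2}\frac{(2\varrho)^{2-d}}{n^2t_n}\one_{P_n}e_2,\qquad \sigma_2=(2\varrho)^{1-d}\one_S\,\frac y{y_1}.
\]
Both rows are integrable. The first is divergence free, since it is parallel to $e_2$ and independent of $y_2$. For $\varphi\in C^1(\mathbb T^d)$, the number $\ex{\sigma_2\cdot\nabla\varphi}$ is the average over $a\in(-\frac14,\frac14)^{d-1}$ of
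\[
\int_{-1/2}^{1/2}\frac d{ds}\varphi(s,|s|a)\,ds=0.
\]
So the second row is divergence free as well, and $\ex{\sigma_2\cdot e_1}=1$. For $K>0$ set
\[
V(y,\xi)=|\xi|^2+K\frac{(\sigma(y):\xi)^2}{|\sigma(y)|},
\]
where the quotient is zero if $\sigma(y)=0$. Since $\ex{\sigma:(\nabla u+\nabla\varphi)}=1$ for every periodic $\varphi$, the Cauchy--Schwarz inequality gives $V_{\rm hom}(\nabla u)\ge K/\ex{|\sigma|}$. It remains to find $u_\eps\to u$ such that $\sigma(\omega+\frac x\eps):\nabla u_\eps=0$ and $\int_Q|\nabla u_\eps|^2\le C$, with $C$ independent of $K$.

\step{Step 2. The second component.} Define $s_n:\R\to\R$ by $s_n(0)=0$ and $s_n'=t_n^{-1}\one_{I_n+\mathbb Z}$. Let $\beta$ be a Lipschitz cutoff, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Let $\chi$ be the periodic extension of $\beta(\max_{j\ge2}|y_j|/|y_1|)$, and put
\[
U_n(y)=y_1+\chi(y)\big(s_n(y_1)-y_1\big).
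\]
The function $s_n(y_1)-y_1$ is periodic, Lipschitz, bounded by $1$, and zero at $y_1=0$. Also $|\nabla\chi|\le C/|y_1|$ in the unit cell. So $U_n$ is Lipschitz, and
\[
\ex{|\nabla U_n|^2}\le C\Big(1+\int_0^{1/2}s^{d-3}\,ds+t_n^{d-2}\Big)\le C.
\]
On $S$ we have $U_n=s_n(y_1)$. Hence $\sigma_2\cdot\nabla U_n=t_n^{-1}(2\varrho)^{1-d}\one_{S\cap P_n}$.

\step{Step 3. The first component.} Let $\zeta_n$ be a periodic cutoff that is independent of $y_2$, equals $1$ on $P_n$, and satisfies $|\nabla\zeta_n|\le C/t_n$. We take it supported in $\{t_n/2\le y_1\le4t_n,\ |y_j|\le t_n\text{ for }j\ge3\}$. This set does not meet the other $P_l$. On $\R^d$ define the locally Lipschitz function
\[
W_n(y)=-n^2\zeta_n(y)\,\frac1{2\varrho}\int_0^{y_2}\one_{\{\dist(s,\mathbb Z)<\varrho\}}\,ds .
\]
Then $\sigma_1\cdot\nabla W_n=-t_n^{-1}(2\varrho)^{1-d}\one_{S\cap P_n}$, so $\sigma:\nabla(W_n,U_n)=0$. Moreover $|W_n|+t_n|\nabla W_n|\le Cn^2(1+|y_2|)$, and $W_n$ is supported on a volume fraction of at most $Ct_n^{d-1}$.

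Set $u_\eps(x)=\eps\,(W_n,U_n)(\omega+\frac x\eps)$. The squared $H^1(Q)$ norm of its first component is at most $Cn^4\eps^{-2}t_n^{d-3}$. Since $d\ge4$, this is less than $\eps$ if $n=n(\eps)$ is large enough. The second component converges uniformly to $x_1$, and its gradient is bounded in $L^2(Q)$. Choosing $K>C\ex{|\sigma|}$ completes the proof.
\end{proof}

\end{document}
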